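# Stable three-dimensional light bullets in Kerr media with asymmetric dispersion modulation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a periodic modulation of dispersion alone can stabilize three-dimensional light bullets in a bulk Kerr medium. For a family of zero-mean dispersion maps, which includes layered ones, the bullets are stable if normal dispersion fills more than half of the period and linearly unstable if it fills less. We prove stability for the full, unaveraged propagation equation, over distances given by any power of the diffraction length. The proof also covers planar waveguides.

---

Trapping a light pulse in time and in both transverse directions by its own nonlinearity is a long-standing goal of nonlinear optics. In a Kerr medium the obstacle is the instability of multidimensional solitary waves of the cubic nonlinear Schrödinger equation (NLSE), which either spread or collapse [1].

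Rodas-Verde *et al.* [2] and Matuszewski *et al.* [3] found, by variational calculations and simulations, that alternating the sign of dispersion stabilizes pulsed beams in a planar waveguide. The bulk case was left open in [2]. In [3] all three-dimensional pulses spread or collapsed, and a sequel [4] added a transverse lattice to hold them. That sequel takes normal and anomalous segments of equal length, since the asymmetry of the map is usually unimportant. Other schemes modulate diffraction together with dispersion [5]. Dispersion-managed bullets have been simulated in a device study [6], but we know of no proof of their stability. The rigorous soliton theory treats fibers [7,8] or a modulation of the whole Laplacian [9], and reaches the unaveraged equation only on the averaging scale.

Here we show that in the bulk the asymmetry of the map decides stability. Averaging makes the three-dimensional problem critical, like that of the Townes beam. The first correction to the average then acts as a quintic nonlinearity whose sign is set by the asymmetry. We compute this correction and control the full equation far beyond the averaging scale.

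We consider the normalized equation
$$
iu_z+\tfrac12\Delta u+\tfrac12 d(z)u_{\tau\tau}+|u|^2u=0,\tag{1}
$$
where $\tau$ is the reduced time and $\Delta$ acts on $x\in\mathbb R^m$. The planar model of [2] has $m=1$, and a bulk medium has $m=2$. The dispersion $d=D'$ has period 1 and zero mean, and $d>0$ is anomalous.

To specify the map, let $\Psi$ be piecewise continuous, lie between two positive constants on an interval $[s_-,s_+]$, and vanish outside it. Put $\psi=\Psi/\int\Psi$, choose $0<p<1$, and set $D(0)=s_+$ and
$$
d=-\frac1{p\,\psi(D)}\quad(0<z<p),\qquad d=\frac1{(1-p)\,\psi(D)}\quad(p<z<1).\tag{2}
$$
Thus $D$ descends to $s_-$ in a normal section of length $p$ and returns in an anomalous one. In each period it spends a length $\psi(s)\,ds$ in the interval $ds$. We assume
$$
\|\Psi-\Psi_*\|_{L^2(\mathbb R)}<\eta,\qquad \Psi_*(s)=(1+s^2)^{-1/2},\tag{3}
$$
where $\eta$ is a small absolute constant. Truncating $\Psi_*$ far out gives an example in which $d$ is a hyperbolic cosine in each section. Approximating it by a step function gives a finite stack of homogeneous layers per period.

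The medium is now fixed, and our small parameter $\varepsilon$ describes the pulse. Let $T_s=e^{is\partial_\tau^2/2}$ and
$$
u(z,x,\tau)=\sqrt\varepsilon\,e^{i\varepsilon\omega z}\,T_{D(z)}v(z,\sqrt\varepsilon\,x,\tau).
$$
The diffraction length is then of the order of $1/\varepsilon$ periods. We take $\omega=1/2$, except when differentiating in $\omega$. Equation (1) becomes exactly
$$
v_z=i\varepsilon\left[\tfrac12\Delta v-\omega v+F_{D(z)}(v)\right],\qquad F_s(v)=T_{-s}\left(|T_sv|^2T_sv\right).\tag{4}
$$

We write $\langle a,b\rangle=\int a\bar b$ and $(a,b)=\mathrm{Re}\langle a,b\rangle$. Operators are real-linear, and orthogonality refers to $(\cdot,\cdot)$. The norm of $X_r=H^r(\mathbb R^m;L^2(\mathbb R_\tau))$ is $\|\cdot\|_r$. We let $\Sigma=\{f: f',\tau f\in L^2(\mathbb R)\}$, and $\mathcal S$ denotes the Schwartz functions of $x$ with values in $\Sigma$. Finally, $Q$ is the positive radial decaying solution of $-\Delta Q+Q=Q^3$, and $\Phi$ is the map $v(0)\mapsto v(1)$.

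Our result is the following. Under (3) there are a normalized pulse $f\in\Sigma$ and constants $P,A>0$, given by Eqs. (12) and (13) below. For every integer $N\ge2$ there are $\sigma$ and $C$ such that, for all small $\varepsilon$, there is a bullet
$$
\phi=\phi_0+O(\varepsilon)\in\mathcal S,\qquad \phi_0=Q(x)f(\tau)/\sqrt{2P},
$$
with these properties, where $U$ is the derivative of $\Phi$ at $\phi$.

**(i)** For $m=2$ its energy $\int|u|^2$ is
$$
\frac{\int Q^2}{2P}+\kappa\varepsilon+O(\varepsilon^2),\qquad \kappa=(2p-1)\frac{A}{2P^3}\int Q^6.\tag{5}
$$

**(ii)** Let $m=2$ and $p>1/2$, or let $m=1$ with any $p$. Suppose that $\varepsilon^{-1}\le Z\le\varepsilon^{-N}$ and $\varepsilon^{5N}\le\delta\le Z^{-4}$. Then every input with $\|v(0)-\phi\|_\sigma\le\delta$ propagates up to $z=Z$, and
$$
\|v(k)-\phi\|_\sigma\le CZ^{3/2}\delta,\qquad \|v(z)-\phi_0\|_\sigma\le C\varepsilon\tag{6}
$$
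for all integers $k$ and real $z$ in $[0,Z]$. No symmetry is required of the input.

**(iii)** Let $m=2$ and $p<1/2$. Then $\|U^k\|_{X_\sigma\to X_\sigma}>\varepsilon^{-N}$ for some $k\le C\varepsilon^{-3/2}\ln(1/\varepsilon)$.

Some growth with $Z$ in (6) is unavoidable, because a tilted bullet drifts away from an untilted one. Below, the constants $c,C>0$ may depend on the map and on $N$, but not on $\varepsilon$, $Z$ or $\delta$.

We begin with the temporal profile, which solves the path-averaged equation of Gabitov and Turitsyn [10]. Write $F_s(a,b,c)=T_{-s}(T_sa\,\overline{T_sb}\,T_sc)$. The Strichartz inequality $\|T_sf\|_{L^6_{s,\tau}}\le C\|f\|_{L^2}$ [11] and Hölder's inequality give
$$
\int|\Psi(s)|\,\|F_s(a,b,c)\|\,ds\le C\|\Psi\|_{L^2}\|a\|\,\|b\|\,\|c\|\tag{7}
$$
in the norm of $L^2(\mathbb R)$. Time and frequency shifts commute with $F_s$, so $\partial_\tau$ and $i\tau$ obey the Leibniz rule on it. Hence (7) also holds in $\Sigma$. In both spaces, $F_\Psi=\int\Psi F_s\,ds$ is therefore a cubic map depending continuously on $\Psi\in L^2$.

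The reference weight $\Psi_*$ is exactly solvable by the lens transform, which is used in the same way to study Gaussian extremizers of Strichartz inequalities [12]. Let $\mathsf H=(\tau^2-\partial_\tau^2)/2$, with normalized eigenfunctions $h_n$. For $s=\tan\theta$, the operator $T_s$ equals $e^{-i\theta\mathsf H}$ followed by a unitary dilation by $\sqrt{1+s^2}$ and a chirp. Therefore
$$
\Psi_*(s)F_s(f)\,ds=e^{i\theta\mathsf H}\left(|e^{-i\theta\mathsf H}f|^2e^{-i\theta\mathsf H}f\right)d\theta,\qquad|\theta|<\pi/2.\tag{8}
$$
Expand $h_0^3=\sum c_nh_n$, where only even $n$ occur and $c_0=(2\pi)^{-1/2}$. Mehler's formula gives
$$
\sum_n c_n^2r^n=\frac1{\pi\sqrt{4-r^2}},\qquad \sum_n r^n\!\int h_0^2h_n^2=\frac{c_0}{\sqrt{1-r}}.\tag{9}
$$
At $f=h_0$ the right side of (8) is
$$
\sum_n c_ne^{in\theta}h_n\,d\theta,\tag{10}
$$
so $F_{\Psi_*}(h_0)=P_*h_0$ with $P_*=\pi c_0$. Now linearize (8) at $h_0$. Since $\int h_0^2h_kh_n=0$ for odd $k-n$, integration in $\theta$ removes all off-diagonal terms. By (9), the operator $B_*=F_{\Psi_*}'(h_0)/P_*$ is
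$$
B_*\sum_n w_nh_n=\bar w_0h_0+\sum_n\frac{2}{4^n}\binom{2n}{n}w_nh_n.\tag{11}
$$
It has eigenvalue 3 on $h_0$ and eigenvalue 1 on $ih_0,h_1,ih_1$. The rest of its spectrum lies in $[0,3/4]$.

For small $\eta$, the implicit function theorem now solves $F_\Psi(g)-P_*g=i\mu h_0$ for a real $\mu$ and an even $g\in\Sigma$ near $h_0$ with $g\perp ih_0$. Pairing with $ig$ shows that $\mu=0$. After normalization we obtain
$$
F_\psi(f)=Pf,\qquad\|f\|_{L^2}=1.\tag{12}
$$
As $\eta\to0$, $f$ tends to $h_0$, and the symmetric operator $B=F_\psi'(f)/P$ tends to $B_*$ in operator norm on $L^2$ and on $\Sigma$. Homogeneity gives $Bf=3f$. The phase, time and frequency symmetries give $B=1$ on $if$, $f'$ and $i\tau f$. For small $\eta$, the rest of the spectrum of $B$ therefore lies below $7/8$.

The quantity that governs stability is
$$
A=\iint_{s>s'}\psi(s)\psi(s')\,\mathrm{Im}\langle F_s(f),F_{s'}(f)\rangle\,ds\,ds'.\tag{13}
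$$
The ratio $A/P^2$ does not depend on the normalization of the weight, and by (7) it is continuous in $\Psi$ and $f$. We have $\iint_{\theta>\theta'}\sin n(\theta-\theta')\,d\theta\,d\theta'=\pi/n$, so (9) and (10) give
$$
\lim_{\eta\to0}\frac A{P^2}=\frac1{P_*^2}\sum_{n\ge2}\frac{\pi c_n^2}{n}=\frac1\pi\ln\left(8-4\sqrt3\right)>0.\tag{14}
$$
Thus $A>0$ for small $\eta$.

We next average Eq. (4) to order $n=6N$. The first correction of this kind was derived for fibers in [8]. Equation (4) reads $v_z=-i\varepsilon H_z'(v)$, where
$$
H_z(v)=\tfrac14\|\nabla_x v\|_0^2+\tfrac\omega2\|v\|_0^2-\tfrac14\int|T_{D(z)}v|^4.
$$
Call a map polynomial if it is built from $\Delta$ and the $F_{D(t)}$ by linear combination, composition and integration in $t$. The space $\Sigma$ is an algebra contained in $L^\infty$, and $T_s$ is bounded on it uniformly for $s\in[s_-,s_+]$. A polynomial map therefore preserves $\mathcal S$. Its derivative at a point of $\mathcal S$ is bounded from $X_{r+r'}$ to $X_r$ for all $r$, with a finite loss $r'$.

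For a polynomial map $G$, put $\mathsf X_tG=G'\cdot(-iH_t')$. Iterating $\frac{d}{dz}G(v)=\varepsilon\mathsf X_zG(v)$ gives
$$
\Phi=\sum_{j=0}^n\varepsilon^j\int_{0<t_1<\dots<t_j<1}\mathsf X_{t_1}\cdots\mathsf X_{t_j}\,\mathrm{id}\;dt+O(\varepsilon^{n+1}).\tag{15}
$$
The remainder is the next integral, evaluated on the solution at $t_1$. So (15) holds on bounded subsets of $\mathcal S$, and it can be differentiated there with a finite loss of derivatives.

By Magnus' theorem [13], the formal logarithm of this time-ordered series consists of integrals of iterated commutators of the $\mathsf X_t$. Commutators of Hamiltonian fields are Hamiltonian. Hence (15) agrees through order $n$ with the formal time-$\varepsilon$ flow of a Hamiltonian $\mathcal H=\sum_{j\le n}\varepsilon^j\mathcal H_j$, whose first terms are
$$
\mathcal H_0=\int_0^1H_t\,dt,\qquad \mathcal H_1=\frac12\iint_{0<t<t'<1}\mathrm{Im}\langle H_t',H_{t'}'\rangle\,dt\,dt'.\tag{16}
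$$
Every $\mathcal H_j$ is invariant under phase rotations, translations, reflections and frequency shifts in $\tau$. Only $\mathcal H_0$ depends on $\omega$, because $\|v\|_0^2$ Poisson-commutes with each $H_t$.

By (12), $\mathcal H_0$ has the exact critical point
$$
\phi_0=R(x)f(\tau),\qquad R=\sqrt{\omega/P}\;Q(\sqrt{2\omega}\,x).
$$
At $\omega=1/2$ its Hessian is $L_0=\frac12(-\Delta+1-Q^2B)$. We use the following known facts [14]:

- $L_-=-\Delta+1-Q^2$ is nonnegative, with kernel spanned by $Q$.
- $L_+=-\Delta+1-3Q^2$ has exactly one negative eigenvalue, with a positive eigenfunction, and its kernel is spanned by the $\partial_{x_j}Q$.
- Both have essential spectrum $[1,\infty)$.

Decomposing along the spectrum of $B$, we find that $2L_0$ acts as $L_+$ along $f$ and as $L_-$ along $if,f',i\tau f$. On the remainder it is at least $\frac18(1-\Delta)+\frac78L_-$. Thus $L_0$ has a single negative direction $\rho$, normalized in $X_0$, and $(\rho,\phi_0)\ne0$. Its kernel is spanned by $i\phi_0$, $\partial_{x_j}\phi_0$, $\partial_\tau\phi_0$ and $i\tau\phi_0$, and
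$$
(L_0w,w)\ge c\|w\|_0^2\qquad\text{if }w\perp\rho,\ \ w\perp\ker L_0.\tag{17}
$$

To construct the bullet we solve $\mathcal H'(\phi)=O(\varepsilon^{n+1})$ with $\phi=\sum_{j\le n}\varepsilon^j\phi_j$ even in $x$ and in $\tau$. Each order has the form $L_0\phi_j=r_j$ with an even $r_j\in\mathcal S$. The identity $(\mathcal H'(v),iv)=0$ shows that $r_j\perp i\phi_0$.

On even functions, $L_0+(\,\cdot\,,iQf)\,iQf$ is invertible from $H^2(\mathbb R^m;\Sigma)$ to $L^2(\mathbb R^m;\Sigma)$. For $B_*$ and $h_0$ this follows mode by mode from (11), and it persists for small $\eta$. Applying the inverse to $r_j$ gives a solution, since pairing with $iQf$ shows that the rank-one term vanishes. Iterating $\phi_j=(1-\Delta)^{-1}(Q^2B\phi_j+2r_j)$ shows that $\phi_j\in\mathcal S$. A dilation extends the construction smoothly to $\omega$ near $1/2$.

We can now evaluate the effect of the asymmetry. We have $H_t'(\phi_0)=-R^3[F_{D(t)}(f)-Pf]$, and $\langle F_s(f),f\rangle$ is real. In the double integral (16), up to the common factor $\frac12\int R^6$, there are three contributions:

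- Pairs $t,t'$ in the normal section give $p^2A$.
- Pairs in the anomalous section, where $D$ runs the other way, give $-(1-p)^2A$.
- Mixed pairs give zero, by (12).

Hence
$$
\mathcal H_1(\phi_0)=\tfrac12(2p-1)A\int R^6\,dx.\tag{18}
$$
This is the energy of a quintic nonlinearity, defocusing for $p>1/2$ and absent for a symmetric map. Small defocusing terms of this type are known to arrest critical collapse [15].

For $m=2$, the right side of (18) equals $\kappa\omega^2/2$, while $\|\phi_0\|_0$ is independent of $\omega$. Since $\phi$ is critical to order $n$,
$$
\tfrac12\|\phi\|_0^2=\partial_\omega[\mathcal H(\phi)]+O(\varepsilon^{n+1})=\tfrac12\|\phi_0\|_0^2+\varepsilon\kappa\omega+O(\varepsilon^2).
$$
This proves (i). With $\chi=\partial_\omega\phi$, it also gives the slope
$$
\gamma:=(\chi,\phi)=\kappa\varepsilon+O(\varepsilon^2)\qquad(m=2).\tag{19}
$$
For $m=1$ we have $\|\phi_0\|_0^2\propto\sqrt\omega$, so $\gamma\ge c$.

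A positive slope is the Vakhitov–Kolokolov condition [16]. It does not by itself settle stability for Eq. (1), which conserves no Hamiltonian and whose modulation resonates with short waves. We therefore turn to the exact period map, adapting the method of Grillakis, Shatah and Strauss [16].

Let $L=\mathcal H''(\phi)$ and $q(w)=(Lw,w)$. Let $e_0=i\phi$, and let the other $e_j$ be the components of $\nabla_x\phi$, together with $\partial_\tau\phi$ and $i\tau\phi$. Differentiating $\mathcal H'(\phi)=O(\varepsilon^{n+1})$ along the symmetries and in $\omega$ gives
$$
Le_j=O(\varepsilon^n),\qquad L\chi=-\phi+O(\varepsilon^n)
$$
in every $X_r$.

A flow fixes a zero of its vector field, and its derivative there is the exponential of the linearized field. So (15) gives $\Phi(\phi)=\phi+O(\varepsilon^n)$ and, with a finite loss of derivatives,
$$
U=\sum_{k\le n}\frac{(-i\varepsilon L)^k}{k!}+O(\varepsilon^n).
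$$
The formal exponential preserves $q$, and $\Phi$ preserves $\|\cdot\|_0$. For $\sigma$ large in terms of $n$, we obtain
$$
\begin{gathered}
q(Uw)=q(w)+O(\varepsilon^n\|w\|_\sigma^2),\qquad (Uw,\phi)=(w,\phi)+O(\varepsilon^n\|w\|_0),\\
Ue_j=e_j+O(\varepsilon^n),\qquad U\chi=\chi+\varepsilon e_0+O(\varepsilon^n).
\end{gathered}\tag{20}
$$

Decompose a perturbation as
$$
w=\sum_ja^je_j+y\chi+w^\perp,\qquad w^\perp\perp\rho,\quad w^\perp\perp\ker L_0.
$$
At $\varepsilon=0$ we have $L_0\chi=-\phi_0$, so $(\chi,\rho)\neq0$. The decomposition is therefore unique for small $\varepsilon$, and $a^j,y$ are pairings of $w$ with functions bounded in $X_2$. Since $(e_j,\phi)=0$, we have $(w,\phi)=\gamma y+(w^\perp,\phi)$, and hence
$$
q(w)=q(w^\perp)+\gamma y^2-2y(w,\phi)+O(\varepsilon^n\|w\|_\sigma^2).\tag{21}
$$
For some $r=r(n)$, the difference $L-L_0$ is $O(\varepsilon)$ from $X_r$ to $X_0$. If $\sigma\ge2nr$, interpolation gives $\varepsilon\|w\|_r^2\le C(\varepsilon^{1/2}\|w\|_0^2+\varepsilon^n\|w\|_\sigma^2)$. Together with (17), this yields
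$$
q(w^\perp)\ge c\|w^\perp\|_0^2-C\varepsilon^n\|w\|_\sigma^2.\tag{22}
$$

The iterates $w_k=U^kw_0$ are the values at integer $z$ of a solution of
$$
w_z=i\varepsilon\left(\tfrac12\Delta-\omega+V_z\right)w.\tag{23}
$$
Here $V_z$ is the derivative of $F_{D(z)}$ along the solution starting from $\phi$ for $0\le z<1$, repeated periodically. At each $x$ it is a bounded symmetric operator on $L^2(\mathbb R_\tau)$, and it decays rapidly in $x$ together with its $x$-derivatives. Equation (23) implies $|(Uw-w,g)|\le C\varepsilon\|w\|_0\|g\|_2$. Applying this to $w_k^\perp$ and using (20), we get
$$
a^0_{k+1}-a^0_k-\varepsilon y_k=O\left(\varepsilon\|w_k^\perp\|_0+\varepsilon^n\|w_k\|_0\right).\tag{24}
$$
The increments of $y_k$ and of the other $a_k^j$ are bounded by the same right side.

The errors above involve $\|w\|_\sigma$, which $q$ does not control. We bound it by using the fact that short waves leave the bullet quickly, through a Morawetz-type local smoothing estimate [17]. Let $\langle x\rangle=(1+|x|^2)^{1/2}$ and
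$$
|w|_r^2=\sum_{|\beta|\le r}\|\langle x\rangle^{-3/2}\partial_x^\beta w\|_0^2,\qquad
\mathcal M=\sum_{|\beta|=\sigma-1}\mathrm{Im}\int\overline{\partial_x^\beta w}\;\nabla\langle x\rangle\cdot\nabla\partial_x^\beta w.
$$
The decay of $V_z$ gives $\frac d{dz}\|w\|_\sigma^2\le C\varepsilon|w|_\sigma^2$. For each $W=\partial_x^\beta w$, the free part of (23) contributes to $\varepsilon^{-1}d\mathcal M/dz$ the amount
$$
\int\sum_{j,l}\partial_j\partial_l\langle x\rangle\,\partial_jW\,\overline{\partial_lW}-\frac14\int\Delta^2\langle x\rangle\,|W|^2.
$$
The Hessian of $\langle x\rangle$ is at least $\langle x\rangle^{-3}$, and $|\Delta^2\langle x\rangle|\le C\langle x\rangle^{-3}$. The terms containing $V_z$ are at most $C|w|_\sigma|w|_{\sigma-1}$. Integration by parts gives $|w|_{\sigma-1}\le\nu|w|_\sigma+C_\nu\|w\|_0$ for every $\nu>0$. Consequently
$$
\frac{d\mathcal M}{dz}\ge\varepsilon\left(c|w|_\sigma^2-C\|w\|_0^2\right).
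$$
For a large constant $C_1$, the derivative of $\|w\|_\sigma^2-C_1\mathcal M$ is thus at most $C\varepsilon\|w\|_0^2$. Interpolation also gives $C_1|\mathcal M|\le\frac12\|w\|_\sigma^2+C\|w\|_0^2$. Since $\|w\|_0$ changes by a bounded factor within one period, integration yields
$$
\|w_k\|_\sigma^2\le C\|w_0\|_\sigma^2+C(1+\varepsilon k)\max_{j\le k}\|w_j\|_0^2.\tag{25}
$$

We now prove (ii), where $\gamma\ge c\varepsilon$. Take $\|w_0\|_\sigma=1$, and put
$$
b=\max_{k\le Z}\|w_k\|_\sigma,\qquad\Gamma=1+Z\varepsilon^{n/2}b.
$$
Summing (20) gives $|q(w_k)|\le C\Gamma^2$ and $|(w_k,\phi)|\le C\Gamma$. Then (21) and (22) give
$$
\|w_k^\perp\|_0^2+\varepsilon y_k^2\le C\Gamma^2/\varepsilon,
$$
so $\|w_k^\perp\|_0+|y_k|\le C\Gamma/\varepsilon$. Summing (24) gives $|a_k^j|\le CZ\Gamma$. As $Z\ge1/\varepsilon$, we find $\|w_k\|_0\le CZ\Gamma$, and (25) becomes
$$
b\le CZ^{3/2}+CZ^{5/2}\varepsilon^{n/2}b.
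$$
Because $Z^{5/2}\varepsilon^{n/2}\le\varepsilon^{N/2}$, the last term is absorbed. Hence
$$
\|U^k\|_{X_\sigma\to X_\sigma}\le CZ^{3/2}\qquad(k\le Z).\tag{26}
$$

To restore the nonlinearity, write the Duhamel formula for $T_{D(z)}v$ on one period, in the space $Y=L^6_{z,\tau}(H^\sigma_x)$. The Strichartz inequality extends to $H^\sigma_x$-valued functions by Minkowski's inequality. It applies along $s=D(z)$ because $\psi$ is bounded. The flow of $\Delta$ is unitary on $H^\sigma_x$, which is an algebra. So the free term is bounded in $Y$ by $C\|v(0)\|_\sigma$, and the Duhamel term is a cubic map of norm $O(\varepsilon)$ from $Y$ into both $Y$ and $C([0,1];X_\sigma)$. By contraction, for small $\varepsilon$ the solution exists on the whole period and depends smoothly on data in a given ball of $X_\sigma$, with $\|\Phi''\|\le C\varepsilon$.

The true deviation $\tilde w_k=v(k)-\phi$ therefore satisfies
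$$
\tilde w_{k+1}=U\tilde w_k+O\left(\varepsilon^n+\varepsilon\|\tilde w_k\|_\sigma^2\right)\quad\text{in }X_\sigma.
$$
Suppose that $\|\tilde w_j\|_\sigma\le C_2Z^{3/2}\delta$ for all $j<k\le Z$. By (26),
$$
\|\tilde w_k\|_\sigma\le CZ^{3/2}\left(\delta+Z\varepsilon^n+C_2^2\varepsilon Z^4\delta^2\right)\le C\left(2+C_2^2\varepsilon\right)Z^{3/2}\delta.
$$
The induction closes with $C_2=3C$ and small $\varepsilon$, which proves the first bound in (6). The second follows because $Z^{3/2}\delta\le\varepsilon$, the flow over one period is Lipschitz, and it moves $\phi$ by $O(\varepsilon)$.

It remains to prove (iii), where $\kappa<0$. Suppose that $\|U^k\|\le\varepsilon^{-N}$ for all $k\le K$, with $K\le\varepsilon^{-2}$. The accumulated errors of order $\varepsilon^n$ in (20)–(24) are then $O(\varepsilon^{4N-2})$, and they are negligible below.

The function $\xi=\phi_0-(\phi_0,\rho)\rho$ is nonzero, since $L_+Q=-2Q^3$ is not a multiple of $Q$. Choose $w_0=\chi+t\xi$ with $t=O(\varepsilon)$ such that $(w_0,\phi)=0$. By (19)–(21), $q(w_k)=\kappa\varepsilon+O(\varepsilon^2)$ for all $k\le K$. Then (21) and (22) give
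$$
c\|w_k^\perp\|_0^2+\tfrac12|\kappa|\varepsilon\le2|\kappa|\varepsilon y_k^2.
$$
Thus $|y_k|\ge1/2$ and $\|w_k^\perp\|_0\le C\sqrt\varepsilon\,|y_k|$. Since $y_0=1$, the increment bounds (24) show that $y_k$ stays positive and that $a^0_{k+1}-a^0_k\ge\varepsilon y_k/2$.

Equation (23) conserves the symplectic product $(iw,\hat w)$ of any two solutions. With the formula for $U\chi$ in (20), this gives $(iw_k,\chi)=O(\varepsilon)$. By parity,
$$
(iw_k,\chi)=-\gamma a^0_k+(iw_k^\perp,\chi),
$$
so $y_k\ge c\sqrt\varepsilon\,|a^0_k|$. Hence $a^0_1\ge\varepsilon/2$ and $a^0_{k+1}\ge(1+c\varepsilon^{3/2})a^0_k$. This contradicts $|a^0_K|\le C\varepsilon^{-N}$ once $K$ is a sufficiently large multiple of $\varepsilon^{-3/2}\ln(1/\varepsilon)$, which completes the proof.

In conclusion, dispersion management alone can stabilize three-dimensional bullets in a purely cubic medium, which answers the question raised in [2]. A long normal section followed by a shorter, stronger anomalous one holds the bullet for $\varepsilon^{-N}$ periods, for any $N$. Exchanging the two lengths makes it linearly unstable on the scale of $\varepsilon^{-3/2}$ periods. Symmetric maps lie exactly on the border, where the stabilizing term (18) vanishes. For the same family of maps, the argument also proves the planar stabilization that [2,3] observed numerically for two-layer maps.

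Several questions remain open. We have not computed $\eta$, and the tolerance on the input in (6) is small. Our result does not cover the two-layer map, for which $\psi$ is constant and the spectrum of $B$ and the sign of $A$ would have to be checked separately. Nor does it cover a nonzero mean dispersion. Finally, we do not claim stability for infinite distances, since a slow radiative loss is to be expected, as in fibers [18].

---

[1] C. Sulem and P.-L. Sulem, *The Nonlinear Schrödinger Equation* (Springer, New York, 1999).

[2] M. I. Rodas-Verde, G. D. Montesinos, H. Michinel and V. M. Pérez-García, arXiv:nlin/0407037.

[3] M. Matuszewski, M. Trippenbach, B. A. Malomed, E. Infeld and A. A. Skorupski, Phys. Rev. E **70**, 016603 (2004).

[4] M. Matuszewski, E. Infeld, B. A. Malomed and M. Trippenbach, arXiv:physics/0503058.

[5] F. Kh. Abdullaev, B. B. Baizakov and M. Salerno, Phys. Rev. E **68**, 066605 (2003); S. K. Adhikari, arXiv:nlin/0409060.

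[6] L. Gao, K. H. Wagner and R. R. McLeod, IEEE J. Sel. Top. Quantum Electron. **14**, 625 (2008).

[7] V. Zharnitsky, E. Grenier, C. K. R. T. Jones and S. K. Turitsyn, Physica D **152–153**, 794 (2001); M. Kunze, Calc. Var. **19**, 307 (2004).

[8] D. E. Pelinovsky and V. Zharnitsky, SIAM J. Appl. Math. **63**, 745 (2003).

[9] P. Antonelli, J.-C. Saut and C. Sparber, arXiv:1204.4468; J. Murphy, arXiv:2403.00945.

[10] I. Gabitov and S. K. Turitsyn, Opt. Lett. **21**, 327 (1996).

[11] R. S. Strichartz, Duke Math. J. **44**, 705 (1977).

[12] F. Gonçalves, G. Negro and D. Oliveira e Silva, arXiv:2609.11644, and references therein.

[13] W. Magnus, Commun. Pure Appl. Math. **7**, 649 (1954).

[14] M. I. Weinstein, SIAM J. Math. Anal. **16**, 472 (1985); M. K. Kwong, Arch. Ration. Mech. Anal. **105**, 243 (1989).

[15] G. Fibich and G. Papanicolaou, SIAM J. Appl. Math. **60**, 183 (1999).

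[16] N. G. Vakhitov and A. A. Kolokolov, Radiophys. Quantum Electron. **16**, 783 (1973); M. Grillakis, J. Shatah and W. Strauss, J. Funct. Anal. **74**, 160 (1987).

[17] C. S. Morawetz, Proc. R. Soc. Lond. A **306**, 291 (1968); P. Constantin and J.-C. Saut, J. Am. Math. Soc. **1**, 413 (1988).

[18] D. E. Pelinovsky and J. Yang, SIAM J. Appl. Math. **64**, 1360 (2004).
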